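# A short proof of the Misra–Nakashima theorem on affine geometric crystals of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1\le k\le n$, Misra and Nakashima constructed a positive geometric crystal of type $A_n^{(1)}$ whose ultra-discretization is the limit $B^{k,\infty}$ of the Kirillov–Reshetikhin crystals $B^{k,l}$. We give a short, self-contained proof that uses one linear recurrence and the three-term Plücker relation. The same argument proves their conjecture that their gluing map is the unique solution of $V_2(y)=\alpha V_1(x)$.

## 1. Introduction

**Known results.** Geometric crystals were introduced by Berenstein and Kazhdan [BK] and extended to Kac–Moody type by Nakashima [N1]. Kashiwara, Nakashima and Okado [KNO] conjectured that each nonzero node $k$ of an affine Dynkin diagram gives a positive geometric crystal that ultra-discretizes to a limit of perfect crystals. In type $A_n^{(1)}$ they proved this for $k=1$, and the case $k=2$ is in [MN1]. I know of two treatments of general $k$.

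* Misra and Nakashima [MN2, Theorems 6.1 and 7.3] glue two $A_n$-geometric crystals by a map defined with lattice paths. By separate inductions they show that this map is birational, that it intertwines the two structures, and that the resulting $e_0$ has a path formula. They then verify the relation between $e_0$ and $e_n$ through a long chain of identities between path sums.
* Independently, Frieden [F] constructed an affine geometric crystal on the product of a Grassmannian with $\mathbb C^\times$, and showed that it tropicalizes to a disjoint union of Kirillov–Reshetikhin crystals. He proves the axioms using a unipotent crystal in a loop group, and inverts his parametrization using Lindström's lemma. For node $0$ he uses birational Bender–Knuth involutions to show that the cyclic shift tropicalizes to promotion, and then applies Shimozono's description of $\tilde e_0$.

A recent preprint [D] concerns decoration functions for cominuscule affine geometric crystals. I could not consult its text and make no comparison with it.

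**What is new.** The main contribution is a short proof of both theorems of [MN2], for exactly their crystal and their isomorphism. The key step, Proposition 3, shows that their lattice-path operator $e_0^c$ is a single row operation on a matrix. The path formula appears when one expands a linear recurrence and stops it along a cut. This has three consequences.

1. Cyclic symmetry reduces all Verma relations to one computation with three vectors.
2. One observation about maxima gives the ultra-discretization at every node.
3. The gluing map is the cyclic shift. This proves the conjecture stated in the introduction of [MN2], of which I have not found an earlier proof.

The proof needs neither the path identities of [MN2] nor loop groups, unipotent crystals, Lindström's lemma or promotion.

**Credit.** The use of root subgroups and cyclic symmetry on the Grassmannian is Frieden's idea. Up to conventions, the crystal of Section 3 is his with the extra parameter fixed. The auxiliary functions $r,s$ used there are of the kind studied in [N2]. Ratios of minors as coordinates on a rectangle appear in [GR, F], and related path formulas appear in [P, MR]. No result of these papers is used. As in [MN2], the target $B^{k,\infty}$ is the explicit crystal of Okado, Schilling and Shimozono [OSS].

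## 2. Statement

Fix $n\ge2$ and $1\le k\le n$, and put $N=n+1$ and $m=N-k$. Let $(A_{ij})_{i,j\in\mathbb Z/N}$ be the Cartan matrix of $A_n^{(1)}$. For a statement $Q$, the symbol $[Q]$ is $1$ if $Q$ holds and $0$ otherwise.

### Geometric crystals

Varieties are considered up to dense open subsets. A *geometric crystal* is a variety with rational $\mathbb C^\times$-actions $e_i^c$, with $e_i^1=\mathrm{id}$, and rational functions $\gamma_i,\varepsilon_i$, such that:

* **(G1)** $\gamma_j\circ e_i^c=c^{A_{ij}}\gamma_j$ and $\varepsilon_i\circ e_i^c=c^{-1}\varepsilon_i$.
* **(G2)** If $A_{ij}=0$, then $\varepsilon_j\circ e_i^c=\varepsilon_j$ and $e_i^ce_j^d=e_j^de_i^c$.
* **(G3)** If $A_{ij}=-1$, then $e_i^ce_j^{cd}e_i^d=e_j^de_i^{cd}e_j^c$ (the Verma relation).

A *positive structure* is a birational parametrization by a torus in which all these maps are subtraction-free. *Ultra-discretization*, or tropicalization, replaces $\times,\div,+$ by $+,-,\max$, with integer variables. It computes the degree of a function when each variable is replaced by a power of one indeterminate, so it is well defined and respects composition.

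It turns $\gamma_i,\varepsilon_i$ into $\mathrm{wt}_i,\varepsilon_i$. Setting the tropical variable $c$ to $1$ in $e_i^c$ gives $\tilde e_i$, and setting it to $-1$ gives $\tilde f_i=\tilde e_i^{-1}$. Finally, $\varphi_i=\varepsilon_i+\mathrm{wt}_i$.

### The Misra–Nakashima crystal

Let
$$G=\{(a,i):1\le a\le k,\ a\le i<a+m\},\qquad T=(\mathbb C^\times)^G .$$
For $x\in T$, set $x_{a,i}=1$ when $(a,i)\notin G$. Our $x_{a,i}$ is $x_i^{(k+1-a)}$ in [MN2].

Let $u_1,\dots,u_N$ be the standard basis of $\mathbb C^N$. Let $Y_i(c)$ be the identity matrix with the block $\left(\begin{smallmatrix}c&0\\1&1/c\end{smallmatrix}\right)$ in rows and columns $i,i+1$. Put
$$R_a=Y_{a+m-1}(x_{a,a+m-1})\cdots Y_a(x_{a,a}),\qquad V_1(x)=R_1\cdots R_k\,(u_1\wedge\dots\wedge u_k).$$
The variety of [MN2] is $\mathcal V_1=V_1(T)\subset\bigwedge^k\mathbb C^N=W(\varpi_k)$.

*Nodes $1\le i\le n$.* Put $d_{a,i}=\prod_{j=1}^a x_{j,i}$, with empty products equal to $1$, and
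$$\mu_{a,i}=\frac{d_{a-1,i-1}\,d_{a,i+1}}{d_{a-1,i}\,d_{a,i}}\qquad((a,i)\in G).$$
The $A_n$-structure on $\mathcal V_1$ in [MN2, §3.3], where $\mu_{a,i}$ is written $1/D_i^{(k+1-a)}$, is
$$\gamma_i=\frac{d_{k,i}^2}{d_{k,i-1}d_{k,i+1}},\qquad \varepsilon_i=\sum_j\mu_{j,i},\qquad (e_i^cx)_{a,i}=x_{a,i}\,\frac{\sum_j c^{[j\le a]}\mu_{j,i}}{\sum_j c^{[j<a]}\mu_{j,i}}. \tag{1}$$
The sums run over the $j$ with $(j,i)\in G$, and $e_i^c$ fixes $x_{a,l}$ for $l\neq i$.

*Node $0$.* From a point $(a,i)\in G$, a *walk* may step

* to $(a,i+1)$, with weight $x_{a,i}/x_{a,i+1}$, or
* to $(a+1,i+1)$, with weight $1$.

Only the last point of a walk may lie outside $G$. The weight of a walk is the product of the weights of its steps. A *path* $p$ is a walk from $(1,1)$ to $(k,N)$. We write $(p_i,i)$ for its points and $\mu_p$ for its weight. Its last step starts at $(k,n)$ and has weight $x_{k,n}$. Summing over all paths, put
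$$\gamma_0=\frac1{x_{1,1}x_{k,n}},\qquad \varepsilon_0=\sum_p\mu_p,\qquad (e_0^cx)_{a,i}=x_{a,i}\,\frac{\sum_p c^{[p_i>a]}\mu_p}{\sum_p c^{[p_i\ge a]}\mu_p}. \tag{2}$$
These are the formulas of [MN2, Proposition 6.2].

*The gluing.* Misra and Nakashima define the $0$-structure through a second chart. Let $\rho$ permute the standard basis of $\bigwedge^k\mathbb C^N$ by lowering all indices by one modulo $N$. The second chart is $V_2(y)=\rho V_1(y)$ for $y\in T$, where our $y_{a,i+1}$ is their $y_i^{(k+1-a)}$. Its structure at node $i-1$ is given by (1).

For $(a,i)\in G$, let $Z_{a,i}$ be the total weight of the walks from $(a,i)$ to $(k,N)$. Put $Z_{a,a-1}=1$ for $a\ge1$, and $Z_{0,i}=x_{k,n}$. In their notation $Z_{a,i}=x_{k,n}X_i^{(k+1-a)}$. Their gluing map is $V_1(x)\mapsto V_2(\Sigma(x))$, where
$$\Sigma(x)_{a,i+1}=x_{a-1,i}\,Z_{a,i}/Z_{a-1,i}\qquad((a,i+1)\in G).$$
So their definition of the $0$-structure reads
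$$\gamma_0=\gamma_1\circ\Sigma,\qquad\varepsilon_0=\varepsilon_1\circ\Sigma,\qquad e_0^c=\Sigma^{-1}\circ e_1^c\circ\Sigma. \tag{3}$$

### The crystal $B^{k,\infty}$

The following crystal is the limit of the coherent family $\{B^{k,l}\}_{l\ge1}$ of perfect crystals [OSS, §5]; see also [MN2, §7.1]. Its elements are the integer arrays $b=(b_{a,i})$, with $1\le a\le k$ and $a\le i\le a+m$, such that $\sum_i b_{a,i}=0$ for every $a$. Entries outside this range are $0$. At every node, $\tilde f_i=\tilde e_i^{-1}$ and $\varphi_i=\varepsilon_i+\mathrm{wt}_i$.

For $1\le i\le n$ and $(a,i)\in G$, put
$$M_{a,i}=\sum_{j\le a}b_{j,i+1}-\sum_{j<a}b_{j,i}.$$
Then $\mathrm{wt}_i=\sum_j(b_{j,i}-b_{j,i+1})$ and $\varepsilon_i=\max_aM_{a,i}$. Let $a^*$ be the least maximizer. The operator $\tilde e_i$ adds $1$ to $b_{a^*,i}$ and subtracts $1$ from $b_{a^*,i+1}$.

For an integer sequence $q=(1=q_0<q_1<\dots<q_k=N)$, put
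$$M_q=-b_{k,N}-\sum_{a=1}^k\ \sum_{q_{a-1}<i<q_a}b_{a,i}.$$
Then $\mathrm{wt}_0=b_{k,N}-b_{1,1}$ and $\varepsilon_0=\max_qM_q$. Let $q^*$ be the componentwise least maximizer. For every $a$, the operator $\tilde e_0$ subtracts $1$ from $b_{a,q^*_{a-1}}$ and adds $1$ to $b_{a,q^*_a}$.

The sequence $q^*$ exists because $M_q$ is a sum of functions of the individual $q_a$, so that $M_{\min(q,q')}+M_{\max(q,q')}=M_q+M_{q'}$. The functions $\Gamma_i(a)$ and $\Delta_b(q)$ minimized in [MN2] are $-M_{a,i}$ and $-M_q$, up to terms independent of $a$ and $q$.

**Theorem.**

**(A)** *Formulas (1) and (2) make $\mathcal V_1$ an $A_n^{(1)}$-geometric crystal, and $V_1:T\to\mathcal V_1$ is a positive structure.*

**(B)** *Define $\Omega:\mathbb Z^G\to B^{k,\infty}$ by $b_{a,i}=x_{a,i}-x_{a,i-1}$, where $x=0$ outside $G$. Then $\Omega$ is an isomorphism of crystals from the ultra-discretization of $\mathcal V_1$ to $B^{k,\infty}$.*

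**(C)** *The map $\Sigma$ is birational, and definitions (2) and (3) agree. For generic $x$, the equation $V_2(y)=\alpha V_1(x)$ has the unique solution $y=\Sigma(x)$, $\alpha=1/x_{k,n}$.*

Part (A) and the first sentence of (C) give Theorem 6.1 and Proposition 6.2 of [MN2]. Part (B) is their Theorem 7.3. The second sentence of (C) is their conjecture.

## 3. A cyclically symmetric crystal

A *configuration* is a sequence $v=(v_i)_{i\in\mathbb Z}$ that spans $\mathbb C^k$ and satisfies $v_{i+N}=(-1)^{k-1}v_i$. Regard $v_1,\dots,v_N$ as the rows of an $N\times k$ matrix. Configurations modulo $GL_k$ then form the Grassmannian $\mathrm{Gr}=\mathrm{Gr}(k,N)$.

Write $|\cdots|$ for a determinant and $v_{[i,j]}$ for the list $v_i,\dots,v_j$, which is empty if $j<i$. Let $E_i(t)$ replace $v_j$ by $v_j+tv_{j+1}$ for all $j\equiv i\pmod N$. We use three elementary rules.

* **(R1)** A determinant is unchanged if its first vector $v_j$ is removed and $v_{j+N}$ is appended at the end.
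* **(R2)** $E_i(t)$ fixes $|v_{j_1},\dots,v_{j_k}|$ unless, modulo $N$, the indices include $i$ but not $i+1$.
* **(R3)** If $\langle\cdot,\cdot\rangle$ is a determinant with $k-2$ arguments fixed, then
$$\langle w_1,w_3\rangle\langle w_2,w_4\rangle=\langle w_1,w_2\rangle\langle w_3,w_4\rangle+\langle w_1,w_4\rangle\langle w_2,w_3\rangle .$$
Moving $w_1$ past some of the fixed vectors changes all three terms by the same sign.

Put $P_i=|v_{[i-k+1,i]}|$ and $Q_i=|v_{[i-k+1,i-1]},v_{i+1}|$. These depend only on $i$ modulo $N$ and are generically nonzero. On $\mathrm{Gr}$, define
$$\gamma_i=\frac{P_i^2}{P_{i-1}P_{i+1}},\qquad\varepsilon_i=\frac{Q_i}{P_i},\qquad e_i^c\,v=E_i\Big(\frac{c-1}{\varepsilon_i(v)}\Big)v. \tag{4}$$

**Proposition 1.** *Formulas (4) make $\mathrm{Gr}$ an $A_n^{(1)}$-geometric crystal.*

*Proof.* The operation $E_i(t)$ multiplies $P_i$ by $1+t\varepsilon_i$, so $e_i^c$ multiplies $P_i$ by $c$. By (R2) it fixes every other $P_j$, and it fixes $Q_j$ unless $j\equiv i\pm1$. This gives (G1) and the first half of (G2). The second half follows because $E_i$ and $E_j$ commute when $A_{ij}=0$. Clearly $e_i^1=\mathrm{id}$, and $e_i^ce_i^d=e_i^{cd}$ because $(d-1)+(c-1)d=cd-1$.

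By cyclic symmetry it suffices to prove (G3) for $(i,j)=(1,2)$. Put
$$r=\frac{|v_{[2-k,0]},v_3|}{P_1},\qquad s=\frac{|v_{[3-k,0]},v_2,v_3|}{P_2},$$
with $s=0$ if $k=1$. Then
$$\varepsilon_1\varepsilon_2=r+s .$$
This is (R3) for $v_{2-k},v_1,v_2,v_3$, and it is immediate if $k=1$. By (R2), both $E_1$ and $E_2$ fix the numerators of $r$ and $s$. Hence
$$e_1^c:(\varepsilon_1,r,s)\mapsto(\varepsilon_1/c,\ r/c,\ s),\qquad e_2^c:(\varepsilon_2,r,s)\mapsto(\varepsilon_2/c,\ r,\ s/c).$$
In each case the identity $\varepsilon_1\varepsilon_2=r+s$ determines the other $\varepsilon$.

Evaluate all functions at the starting point $v$, and put $K=cr+s$ and $L=r+ds$. After $e_1^d$, the new $\varepsilon_2$ is $L/\varepsilon_1$. After a further $e_2^{cd}$, the new $\varepsilon_1$ is $\varepsilon_1K/L$. Arguing symmetrically for the other side, we get
$$e_1^ce_2^{cd}e_1^d\,v=E_1\Big(\frac{(c-1)L}{\varepsilon_1K}\Big)E_2\Big(\frac{(cd-1)\varepsilon_1}{L}\Big)E_1\Big(\frac{d-1}{\varepsilon_1}\Big)v,$$
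$$e_2^de_1^{cd}e_2^c\,v=E_2\Big(\frac{(d-1)K}{\varepsilon_2L}\Big)E_1\Big(\frac{(cd-1)\varepsilon_2}{K}\Big)E_2\Big(\frac{c-1}{\varepsilon_2}\Big)v.$$
Both products fix $v_3,\dots,v_N$. Since $(d-1)K+(c-1)L=(cd-1)\varepsilon_1\varepsilon_2$, both replace $v_1$ and $v_2$ by
$$v_1+\frac{cd-1}{K}\big(\varepsilon_2v_2+(c-1)v_3\big)\qquad\text{and}\qquad v_2+\frac{(cd-1)\varepsilon_1}{L}\,v_3. \qquad\blacksquare$$

## 4. Coordinates, and the proof of (A)

For $x\in T$ and $1\le a\le k+1$, let $z_{a,i}\in\mathbb C^k$ consist of the first $k$ entries of row $i$ of $R_a\cdots R_k$. For $a=k+1$ this product is the identity. The vectors $v_i=z_{1,i}$, for $1\le i\le N$, determine a configuration whose maximal minors are the coefficients of $V_1(x)$. Let $\theta(x)\in\mathrm{Gr}$ be its class.

Applying the factors of $R_a$ in turn gives
$$R_au_j=\frac1{x_{a,j-1}}\sum_{i=j}^{a+m}x_{a,i}u_i\qquad(a\le j\le a+m),$$
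and $R_a$ fixes the other $u_j$. Hence $z_{a,i}/x_{a,i}=\sum_{j=a}^iz_{a+1,j}/x_{a,j-1}$ for $a\le i\le a+m$. Taking differences gives the recurrence
$$z_{a,i}=\frac{x_{a,i}}{x_{a,i+1}}\,z_{a,i+1}-z_{a+1,i+1}\qquad((a,i)\in G). \tag{5}$$
Its two terms are the two steps of a walk. So iterating (5) writes $z_{a,i}$ as a sum over walks from $(a,i)$. A walk that ends at $(j,l)$ contributes its weight times $(-1)^{j-a}z_{j,l}$. We must stop a walk when it leaves $G$, and we may stop it earlier.

At the points where a walk can leave $G$, the values are
$$z_{a,a+m}=v_{a+m}\quad(1\le a\le k),\qquad z_{k+1,i}=0\quad(i>k). \tag{6}$$
The first equality holds because $R_1,\dots,R_{a-1}$ do not change row $a+m$.

We can also solve (5) for $z_{a+1,i+1}$. Induction on $a$, using (6), then gives
$$z_{a,i}\in(-1)^{a-1}v_{i-a+1}+\operatorname{span}v_{[i-a+2,i]}\qquad((a,i)\in G). \tag{7}$$
Thus in any determinant the block $v_{[i-a+1,i]}$ may be replaced by the block $v_{[i-a+2,i]},z_{a,i}$.

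For any configuration, define
$$\Delta_{a,i}=|v_{[i-a+1,i]},\,v_{[m+a+1,N]}|\qquad(0\le a\le k,\ a\le i\le a+m).$$
In this range, $(a,i)\notin G$ means that $a=0$ or $i=a+m$, and then $\Delta_{a,i}=P_N$. By (R1), $P_i=\Delta_{\min(i,k),i}$ for $0\le i\le N$.

**Lemma 2.** *For the configuration of $x$ we have $\Delta_{a,i}=d_{a,i}$. In particular $P_i=d_{k,i}$ for $0\le i\le N$. The map $\theta:T\to\mathrm{Gr}$ is injective and birational, with inverse*
$$x_{a,i}=\Delta_{a,i}/\Delta_{a-1,i}. \tag{8}$$

*Proof.* The matrix $R_a\cdots R_k$ fixes $u_1,\dots,u_{a-1}$ and sends $u_a$ to $R_au_a$. So for $a\le i\le a+m$,
$$z_{a,i}=(0,\dots,0,x_{a,i},*,\dots,*),$$
with $a-1$ initial zeros. By (6), the rows $v_{m+1},\dots,v_N$ form a unitriangular matrix. Hence $P_N=1$, which proves $\Delta_{a,i}=d_{a,i}$ when $(a,i)\notin G$.

It also follows that $z_{a,i}\equiv x_{a,i}v_{m+a}$ modulo $v_{[m+a+1,N]}$. For $(a,i)\in G$, (7) now gives
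$$\Delta_{a,i}=|v_{[i-a+2,i]},\,z_{a,i},\,v_{[m+a+1,N]}|=x_{a,i}\Delta_{a-1,i}.$$
This proves $\Delta_{a,i}=d_{a,i}$ by induction on $a$, and hence (8). So $\theta$ has a left inverse, and it is birational because $T$ and $\mathrm{Gr}$ are irreducible of the same dimension $km$. $\blacksquare$

**Proposition 3.** *In the coordinates $x$, the structure (4) is given by (1) and (2).*

*Proof.* The formulas for all $\gamma_i$ follow from $P_i=d_{k,i}$. For the rest, we find the factor by which $E_i(t)$ multiplies each minor in (8). The factor for $P_i$ is $1+t\varepsilon_i$, so this also determines $\varepsilon_i$.

*Nodes $1\le i\le n$.* By (R2), $E_i(t)$ fixes all the minors $\Delta$ except the $\Delta_{a,i}$ with $(a,i)\in G$. To such a minor it adds $t\Delta^+_a$, where
$$\Delta_a^+=|v_{[i-a+1,i-1]},\,v_{i+1},\,v_{[m+a+1,N]}|.$$
If $a=1$, then $\Delta_1^+/\Delta_{1,i}=\Delta_{1,i+1}/\Delta_{1,i}=\mu_{1,i}$. If $a\ge2$, then (R3) for $v_{i-a+1},v_i,v_{i+1},v_{m+a}$ reads
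$$\Delta_a^+\Delta_{a-1,i}=\Delta_{a,i}\Delta_{a-1}^++\Delta_{a-1,i-1}\Delta_{a,i+1}.$$
By Lemma 2, this says
$$\frac{\Delta_a^+}{\Delta_{a,i}}=\frac{\Delta_{a-1}^+}{\Delta_{a-1,i}}+\mu_{a,i}.$$
If $(a-1,i)\notin G$ here, then $i+1=m+a$, so $\Delta^+_{a-1}$ has a repeated vector and vanishes. Therefore $E_i(t)$ multiplies $\Delta_{a,i}$ by $1+t\sum_{j\le a}\mu_{j,i}$. This also holds when $a=0$ or $i=a+m$, where the sum is empty.

Taking $a=\min(i,k)$ gives $\varepsilon_i=\sum_j\mu_{j,i}$. For $t=(c-1)/\varepsilon_i$ the factor becomes $\varepsilon_i^{-1}\sum_jc^{[j\le a]}\mu_{j,i}$. Now (8) gives (1).

*Node $0$.* The operation $E_0(t)$ adds $(-1)^{k-1}tv_1$ to $v_N$. We claim that for $1\le i\le n$ it multiplies $\Delta_{a,i}$ by
$$1+t\sum_{p:\ p_i>a}\mu_p. \tag{9}$$
If $a=k$, the minor does not involve $v_N$ and the sum is empty. So let $a<k$. The vectors in $\Delta_{a,i}$ form a basis by Lemma 2. Let $f$ be the linear form that is $1$ on $v_N$ and $0$ on the other vectors of this basis. The required factor is $1+(-1)^{k-1}tf(v_1)$.

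Expand $v_1=z_{1,1}$ by (5). Stop each walk when it leaves $G$ or reaches a point $(j,i)\in G$ with $j\le a$. There are five ways for a walk to end.

1. It ends at $(j,i)\in G$ with $j\le a$. Then $f(z_{j,i})=0$ by (7).
2. It ends at $(k+1,l)$ for some $l>k$. There $z_{k+1,l}=0$.
3. It ends at $(j,j+m)$ with $j\le a$. It was not stopped earlier, so $j+m\le i$. Also $j+m\ge m+1\ge i-a+1$. So $z_{j,j+m}=v_{j+m}$ lies in the first block of $\Delta_{a,i}$, and $f$ vanishes on it.
4. It ends at $(j,j+m)$ with $a<j<k$. Then $v_{j+m}$ lies in the second block and $j+m<N$, so $f$ vanishes on it.
5. It ends at $(k,N)$. These walks are exactly the paths $p$ with $p_i>a$, and each contributes $(-1)^{k-1}\mu_p$ to $f(v_1)$.

This proves (9). Taking $(a,i)=(0,1)$ gives $\varepsilon_0=\sum_p\mu_p$. For $t=(c-1)/\varepsilon_0$ the factor (9) becomes $\varepsilon_0^{-1}\sum_pc^{[p_i>a]}\mu_p$. Now (8) gives (2). $\blacksquare$

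**Proof of (A).** By (8), the $x_{a,i}$ are ratios of coefficients of $V_1(x)$, so $V_1:T\to\mathcal V_1$ is birational. Propositions 1 and 3 give the axioms. Formulas (1) and (2) are subtraction-free. $\blacksquare$

## 5. Proof of (B)

The map $\Omega$ is a bijection, with inverse $x_{a,i}=\sum_{l\le i}b_{a,l}$. Paths $p$ correspond bijectively to the sequences $q$ of Section 2 by the rule
$$p_i=a\iff q_{a-1}\le i<q_a\qquad(1\le i\le n).$$
In particular, $p_i>a$ if and only if $q_a\le i$.

The ratio $x_{a,i}/x_{a,i-1}$ tropicalizes to $b_{a,i}$. Hence the monomials $\gamma_i$, $\mu_{a,i}$ and $\mu_p$ tropicalize to $\mathrm{wt}_i(b)$, $M_{a,i}$ and $M_q$. So $\Omega$ preserves every $\mathrm{wt}_i$ and $\varepsilon_i$, and therefore every $\varphi_i$.

For a finite family of integers $M_\xi$ and a set $U$ of indices,
$$\max_\xi\big(M_\xi+[\xi\in U]\big)=\max_\xi M_\xi+[\,U\text{ contains a maximizer}\,].$$
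Apply this to the tropicalized numerators and denominators of (1) and (2), with the tropical variable $c$ equal to $1$.

For $i\ne0$, the operator $\tilde e_i$ adds to $x_{a,i}$ the amount
$$[a^*\le a]-[a^*<a]=[a=a^*].$$
So it adds $1$ to $b_{a^*,i}$ and subtracts $1$ from $b_{a^*,i+1}$.

The operator $\tilde e_0$ adds to $x_{a,i}$ the amount
$$[q^*_a\le i]-[q^*_{a-1}\le i]=-[\,q^*_{a-1}\le i<q^*_a\,].$$
So for every $a$ it subtracts $1$ from $b_{a,q^*_{a-1}}$ and adds $1$ to $b_{a,q^*_a}$.

These are the operators of $B^{k,\infty}$. Their inverses $\tilde f_i$ therefore agree as well. $\blacksquare$

## 6. Proof of (C)

Let $S$ be the automorphism of $\mathrm{Gr}$ given by $(Sv)_i=v_{i-1}$. We show that
$$\Sigma=\theta^{-1}\circ S\circ\theta. \tag{10}$$
Let $v$ be the configuration of $x$. By (8), it suffices to prove that
$$\Delta_{a,i+1}(Sv)=|v_{[i-a+1,i]},\,v_{[m+a,N-1]}|=Z_{a,i}\,d_{a-1,i} \tag{11}$$
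for $0\le a\le k$ and $a\le i+1\le a+m$. There are three cases.

* If $a=0$, the determinant is $P_n=x_{k,n}=Z_{0,i}$.
* If $a\ge1$ and $i=a-1$, its first vector is $v_0$. By (R1) it equals $\Delta_{a-1,i}=d_{a-1,i}$.
* Otherwise $(a,i)\in G$, and by (7) it equals $|v_{[i-a+2,i]},z_{a,i},v_{[m+a,N-1]}|$. Expanding (5) until every walk leaves $G$ gives
$$z_{a,i}\equiv(-1)^{k-a}Z_{a,i}\,v_N\quad\text{modulo }v_{[m+a,N-1]}.$$
Moving $v_N$ past these $k-a$ vectors gives $Z_{a,i}\Delta_{a-1,i}=Z_{a,i}d_{a-1,i}$.

This proves (11) and (10), so $\Sigma$ is birational. From (4) we read off
$$\gamma_0=\gamma_1\circ S,\qquad\varepsilon_0=\varepsilon_1\circ S,\qquad e_0^c=S^{-1}e_1^cS.$$
By Proposition 3 and (10), definitions (2) and (3) agree.

Finally, by (R1) the maximal minors of $Sv$ are the coefficients of $\rho^{-1}V_1(x)$. So $V_2(y)=\rho V_1(y)$ is proportional to $V_1(x)$ exactly when $\theta(y)=S\theta(x)$. For generic $x$, Lemma 2 and (10) show that $y=\Sigma(x)$ is the unique solution. The coefficient of $u_m\wedge\dots\wedge u_n$ is $1$ in $V_2(y)$, because $P_N=1$ for the configuration of $y$. In $V_1(x)$ it is $P_n=x_{k,n}$. Hence $\alpha=1/x_{k,n}$. $\blacksquare$
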